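# Real Conics on Quintic Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at least 403710 of the 609250 conics on a generic quintic threefold can be real. The quintic is a smoothing of a nodal one containing 25 planes, with parameters chosen on widely separated scales. The proof uses no computer calculation.

## 1. Introduction

A conic in $\mathbb CP^4$ is given by a plane and a quadratic equation on that plane. Conics therefore form a smooth variety $\mathcal H$ of dimension $6+5=11$. Lying on a quintic $X=\{F=0\}$ imposes 11 conditions: the conics of $X$ are the zeros of a section $s_F$ of the bundle with fibre $H^0(\mathcal O_C(5))$. We call a conic *regular* if it is a simple zero, and we use the same word for lines. A generic quintic contains 2875 lines, and Katz [Ka2] proved that it contains 609250 conics.

When $X$ is real, the number of these curves that are real, i.e. invariant under complex conjugation, depends on $X$. In [So, §3.2], Sottile lists the counts of lines, conics and twisted cubics on a quintic and asks how many of the curves can be real.

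For lines the answer is known. At least 15 are always real [FK, OT], and Brazelton [Br] has recently shown, by a certified computer search, that all 2875 can be real. For conics, all solutions can be real in Steiner's problem [RTV] and in incidence problems with linear spaces [BP]. On the quintic, however, we know of no earlier lower bound for the maximal number of real conics.

Our main result follows from Propositions 3.4 and 4.3, since regular real conics persist under small real perturbations.

**Theorem 1.1.** *There is a non-empty open set of real quintic threefolds containing at least $403710$ real conics.*

This is a partial answer to Sottile's question. It accounts for 66% of the conics, and we do not decide whether all of them can be real.

We use quintics of the form
$$x_1x_2x_3x_4x_5-\varepsilon\,y_1y_2y_3y_4y_5+tR=0,\qquad 0<t\ll\varepsilon\ll1,$$
where the $y_a$ are linear forms. Counting curves on reducible quintics goes back to Katz [Ka1], and the numerical example of [Br] also has this shape. For $t=0$ the quintic carries both isolated conics and families of conics. We find the isolated ones by letting $\varepsilon$ tend to $0$. In the families, the members that survive for $t\neq0$ are critical points of master functions in the sense of Varchenko [Va]. Curves that survive the smoothing of a nodal threefold were studied by Clemens and Kley [CK].

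In both steps, reality comes from separating the sizes of the parameters, as in patchworking [St] and in [BP]. For master functions this idea appears in [A+] and [AEP].

Section 2 contains the lemmas on real solutions. We construct 192000 isolated real conics in Section 3, and 211710 further real conics in Section 4.

## 2. Separated scales

### 2.1. Scales

Let $K\supset\mathbb R$ be a field of iterated real Puiseux series in enough variables. We write $a\ll b$ if $a/b$ is infinitesimal. The *size* $\log|a|$ is the opposite of the valuation of $a$.

A sequence $w_1,\dots,w_n$ in $K^*$ is a *scale* if $w_1\ll1$ and $|w_{k+1}|<|w_k|^N$ for all $k$ and $N$. The sizes of the $w_k$ are then linearly independent over $\mathbb Q$. Moreover, $w_{k+1}$ is infinitesimal over the real closure of $\mathbb R(w_1,\dots,w_k)$.

We use two standard facts. By Hensel's lemma, a simple real solution of a system modulo infinitesimals lifts to a unique solution, which is simple and defined over $K$. By the Tarski–Seidenberg principle, if finitely many systems have given numbers of simple solutions over $K$ for some parameters in $K$, then the same holds over $\mathbb R$ for some real parameters.

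### 2.2. Master functions

**Lemma 2.1.** *Let $z_1,\dots,z_r$ be real local coordinates, and let $W=\sum w_j\log z_j+W_0$. Suppose that $\partial W_0/\partial z_j=c_jg_j$, where $0\ne w_j\ll c_j$. Suppose that $g_j$ is a combination, with finite coefficients, of real rational functions regular at $0$, and that $g_j(0)$ is not infinitesimal. Then $W$ has a non-degenerate critical point over $K$ with $z_j\sim-w_j/(c_jg_j(0))$.*

*If $c_1$ and $c_2$ have the same size and $w_2\ll w_1$, this remains true after adding terms $w\log(z_1+\alpha z_2)$ with $w\ll w_1$ and $\alpha\in\mathbb R$.*

*Proof.* Put $z_j=w_j\zeta_j/c_j$. Modulo infinitesimals, the equations $c_j^{-1}\partial W/\partial z_j=0$ become $1/\zeta_j+g_j(0)=0$. Apply Hensel's lemma. ∎

Usually the largest part of $W_0$ will be $c\log(f/f')$, with $f$ and $f'$ linear. Its derivative along a line vanishes nowhere, unless $f/f'$ is constant on that line.

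Let $f_0,\dots,f_n$ be non-zero real linear forms spanning the dual of $\mathbb R^{r+1}$. Crapo's invariant [Cr] of this collection is
$$\beta=(-1)^{r+1}\sum_{S\subset\{0,\dots,n\}}(-1)^{|S|}\operatorname{rk}S .$$
It equals $1$ if $r=0$. For $r\geq1$ it vanishes if $f_0,\dots,f_{n-1}$ do not span, and it is unchanged by deleting a form proportional to another one. If $f_n$ is in neither situation, then $\beta$ is the sum of the invariants of $f_0,\dots,f_{n-1}$ and of their restrictions to $\{f_n=0\}$.

The next lemma is a real version of the tropical count in [A+, AEP].

**Lemma 2.2.** *If $w_1,\dots,w_n$ is a scale, then $W=\sum_{k\ge1}w_k\log(f_k/f_0)$ has at least $\beta$ non-degenerate critical points in $P^r(K)$.*

*Proof.* We use induction on $n$. By the properties above, we may assume that $r\geq1$, that $f_0,\dots,f_{n-1}$ span, and that none of them is proportional to $f_n$. Write $W=W'+w_n\log(f_n/f_0)$.

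Being critical at a given point imposes $r$ independent linear conditions on the $n-1$ weights of $W'$. These weights are algebraically independent, so $W'$ has no critical point on the hyperplane $\{f_n=0\}$. Hence the non-degenerate critical points of $W'$ persist for $W$.

Put $z=f_n/f_0$. At a non-degenerate critical point of $W'|_{z=0}$ we have just seen that $\partial W'/\partial z\neq0$. The equation $z\,\partial W'/\partial z+w_n=0$, together with the tangential equations, then has a simple solution nearby. This gives the second summand of $\beta$. ∎

### 2.3. An equation in one variable

Let $(y_{ai})$ be a $5\times5$ matrix of positive elements of $K$. We call it *stretched* if
$$y_{55}^{-1},\ y_{54}^{-1},\ \dots,\ y_{51}^{-1},\ y_{45}^{-1},\ \dots,\ y_{11}^{-1}$$
is a scale. Fix a row $a$ and a column $k$. For $b\ne a$ and $l\ne k$, put
$$u_{bl}=1-\omega\,\frac{y_{bl}}{y_{al}\,y_{bk}}. \tag{1}$$

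**Lemma 2.3.** *Let $(m_{bl})$ be a matrix with entries $0,\pm1$ and with zero row and column sums. Suppose that it has $d$ entries equal to $1$, where $1\le d\le4$. If $y$ is stretched, then the equation $\prod u_{bl}^{m_{bl}}=1$ has $d-1$ simple non-zero roots $\omega\in K$.*

*Proof.* Let $p_1<\dots<p_{2d}$ be the sizes of the elements $y_{al}y_{bk}/y_{bl}$ with $m_{bl}\ne0$, and let $m_1,\dots,m_{2d}$ be the corresponding exponents. The $p_j$ are linearly independent. So after clearing denominators, the equation has degree $d$ and a simple root at $0$. For the same reason, the function
$$\varphi(s)=\sum_j m_j\max(0,s-p_j)$$
does not vanish at $p_2,\dots,p_{2d}$.

Let $\omega\neq0$ be a root in $K(\sqrt{-1})$, of size $s$. We have $s>p_1$, since otherwise nothing compensates the first factor.

If $s=p_j$, then the $j$-th factor $u_{bl}$ must be infinitesimal. Hensel's lemma shows that $\omega$ is simple and lies in $K$.

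Otherwise $\varphi(s)=0$, and $\varphi$ has a slope $m\ne0$ at $s$. The equation then reduces to $(-\omega)^m=c$ with $c>0$. So it is enough to prove that $|m|\le2$.

Suppose that $|m|\geq3$. Since $\varphi$ returns to $0$, it has an earlier slope of the opposite sign. This forces $d=4$ and, up to a global sign,
$$(m_1,\dots,m_8)=(+,-,-,-,-,+,+,+),\qquad \varphi(p_6)<0 .$$
Consider the largest entry of $y$ occurring in the $p_j$. If it is some $y_{bl}$, then it occurs in $p_1$ only, and $\varphi(p_6)>0$. If it is some $y_{bk}$ or $y_{al}$, then the $p_j$ in which it occurs are the largest ones. They fill a row or a column of $(m_{bl})$, so they form a proper subset whose exponents add up to $0$. No proper final segment of the sequence above has sum $0$. Both cases are therefore impossible. ∎

## 3. Isolated conics on a nodal quintic

Let $x_1,\dots,x_5$ be coordinates on $P^4$, and let $y_a=\sum_iy_{ai}x_i$. We set
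$$F=\prod_i x_i-\varepsilon\prod_a y_a,\qquad X_\varepsilon=\{F=0\},\qquad P_{ia}=\{x_i=y_a=0\}.$$
Real parameters are called *generic* if they are algebraically independent over $\mathbb Q$. For generic $y$, the ten forms $x_i,y_a$ embed $P^4$ as a general linear subspace of $P^9$.

### 3.1. General method

A *paired conic* is a reduced conic with ten distinct smooth marked points. Each point is labelled by a pair $(x_i,y_a)$. Each of the ten forms occurs in two labels and vanishes at the two corresponding points.

If the conic is smooth and no form vanishes identically on it, then $\prod x_i/\prod y_a$ is constant on it. The conic thus lies on some $X_\varepsilon$.

A *limit conic* is a paired conic of one of the following two kinds.

- It is smooth, one $x_i$ vanishes identically on it, and no other form does. Its *order* is $1$.
- It is a pair of lines $L\cup L'$, no form vanishes on both lines, and more $x_i$ than $y_a$ vanish on $L$. Its *order* is the difference of these two numbers.

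Counting marked points shows that $L'$ gives the same difference as $L$.

**Lemma 3.1.** *Let $y$ be generic. Through a limit conic of order $e$ passes a unique branch of paired conics in $P^4$. It has a parameter $\eta$ such that, for $\eta\ne0$, the conic is smooth and lies on $X_\varepsilon$ with $\varepsilon=\gamma\eta^e+O(\eta^{e+1})$ and $\gamma\ne0$. For generic $(y,\varepsilon)$, this conic is regular.*

*Proof.* We first parametrize paired conics in $P^9$. Each form $v$ restricts to $c_vq_v$, where $c_v$ is a scalar and $q_v$ is an equation of the chord through its two points. Near a smooth conic we obtain a smooth family of dimension $7+9=16$, and we take $\eta=c_{x_i}$.

Near $L\cup L'$ we use the affine conic $ss'=\eta$, with $L=\{s'=0\}$. The marked points are given by equations $1-\rho s=0$ near $L$ and $1-\rho's'=0$ near $L'$. On each line we normalize two of these parameters to be $0$ and $1$. The chords are
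$$(1-\rho s)(1-\rho's'),\qquad s'(1-\rho_1s)(1-\rho_2s),\qquad s(1-\rho_1's')(1-\rho_2's').$$
All three are linear modulo $ss'-\eta$. We again obtain a smooth family of dimension 16, on which
$$\prod x_i\Big/\prod y_a=\eta^e\prod c_{x_i}\Big/\prod c_{y_a}. \tag{2}$$

The planes contained in $P^4$ form a smooth subvariety of codimension 15 in the Grassmannian of planes of $P^9$. By Kleiman's transversality theorem, they cut out in our family a smooth curve transverse to $\{\eta=0\}$.

Finally, the five quadratics $x_i$ on a nearby smooth conic are pairwise coprime. Hence the scheme of conics on the hypersurface $\prod x_i=\varepsilon\prod y_a$ of $P^9$ is smooth of dimension 15 at this conic. Regularity follows from Kleiman's theorem again. ∎

Suppose that a limit conic of order 1, with its labelled set of points, is invariant under conjugation. By uniqueness it gives a real conic on $X_\varepsilon$ for small $\varepsilon$. Distinct limit conics give distinct conics, because a nearby smooth paired conic determines its labelled points. The same construction applies to lines, with five marked points.

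Below we solve finitely many systems over $K$ for a stretched matrix. We then fix a generic positive real matrix $y$ for which they all have at least as many real solutions.

These solutions automatically satisfy the open conditions in the definition of a limit conic. Indeed, for each system the pairs formed by $y$ and a solution make up an irreducible variety of dimension 25:

- for equations (3) and (4), the $u_{bl}$ are free coordinates once $\omega\neq0$ is fixed, and the equation defines a subtorus;
- in Lemma 3.3, the conditions on $y$ are linear and independent once the two lines are fixed.

The open conditions hold somewhere on this variety. To see this, choose the curve first, and take for the $y_b$ general hyperplanes through their prescribed points. They therefore hold at all solutions for generic $y$.

### 3.2. Irreducible limits

Fix $k$ and $a$. For $\omega\neq0$, consider the hyperplane
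$$\Pi_\omega:\quad \omega x_k+\sum_{l\ne k}y_{al}x_l=0,$$
which contains $P_{ka}$. On it we use the coordinates $X_l=y_{al}x_l$ for $l\neq k$. Both $x_k$ and $y_a$ are proportional to $\sum X_l$ on $\Pi_\omega$. For $b\neq a$, the form $y_b$ is proportional to $\sum_lu_{bl}X_l$, with $u_{bl}$ as in (1).

**Lemma 3.2.** *There are at least $1200$ real limit lines and $31800$ smooth real limit conics.*

*Proof.* Let $i,k,l,m,n$ be the five indices. Choose 2-element sets $N_l,N_m,N_n$ of indices $b\ne a$, with no element common to all three.

In the plane $\Pi_\omega\cap\{x_i=0\}$ we look for a conic whose restriction to $\{X_l=0\}$ is proportional to $\prod_{b\in N_l}y_b$, and likewise for $m$ and $n$. Comparing the coefficients of the three squares shows that it exists exactly when
$$\prod_{b\in N_l}\frac{u_{bm}}{u_{bn}}\ \prod_{b\in N_m}\frac{u_{bn}}{u_{bl}}\ \prod_{b\in N_n}\frac{u_{bl}}{u_{bm}}=1. \tag{3}$$
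The two zeros of $x_k$ are labelled $(x_k,y_a)$. The two remaining zeros of the forms $y_b$ are assigned to $x_i$.

Lemma 2.3 applies with $d=|N_l\cup N_m\cup N_n|$. There are 24 choices of the three sets with $d=3$, and 90 with $d=4$. There are 100 choices of $(i,k,a)$. This gives $100\,(24\cdot2+90\cdot3)=31800$ conics.

For lines, choose $i$ and an injection $\sigma$ from the four other indices to $\{1,\dots,5\}$. Fix one $k\ne i$, take $a=\sigma(k)$, and take $N_l=\{\sigma(l)\}$ and similarly for $m,n$. Then (3) has two non-zero roots. This gives $5\cdot120\cdot2=1200$ lines. ∎

### 3.3. Reducible limits

Fix $i<j$, and two injections $\sigma,\sigma'$ from the three other indices to $\{1,\dots,5\}$. We look for intersecting lines $L\subset\{x_i=0\}$ and $L'\subset\{x_j=0\}$ such that $L$ meets the three planes $P_{k\sigma(k)}$ and $L'$ meets the three planes $P_{k\sigma'(k)}$.

We assign to $x_i$ the zeros on $L$ of the two remaining forms $y_b$, and similarly for $x_j$ on $L'$. The resulting limit conics have order 1.

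**Lemma 3.3.** *If $\sigma$ and $\sigma'$ agree at exactly $h$ indices, then there are at least $4-h$ such real limit conics.*

*Proof.* Suppose first that $\sigma(k)=\sigma'(k)=a$, and let $l,m$ be the last two indices. We work in $\Pi_\omega$, where the conditions at $k$ are automatic. In the plane $\{X_i=0\}$, the line $L$ must be
$$\frac{u_{\sigma(m)l}}{u_{\sigma(m)j}}X_l+\frac{u_{\sigma(l)m}}{u_{\sigma(l)j}}X_m+X_j=0 .$$
There is a similar equation for $L'$. The two lines meet when
$$\frac{u_{\sigma(m)l}\,u_{\sigma(l)j}}{u_{\sigma(m)j}\,u_{\sigma(l)m}}=\frac{u_{\sigma'(m)l}\,u_{\sigma'(l)i}}{u_{\sigma'(m)i}\,u_{\sigma'(l)m}}. \tag{4}$$
Each further agreement cancels one factor, so Lemma 2.3 applies with $d=5-h$.

Now let $h=0$. Rename the three indices other than $i,j$ as $1,2,3$, and let $p=(p_1:p_2:p_3)$ be the intersection point of the lines, with all $p_k\ne0$.

The line $L$ joins $p$ to a point with coordinates $x_k=p_k\xi_k$ and $x_j=1$. Put $r_{kl}=y_{\sigma(k)l}\,p_l$. The conditions on $L$ are
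$$\sum_{l\neq k}r_{kl}(\xi_l-\xi_k)+y_{\sigma(k)j}=0,\qquad k=1,2,3.$$
Put $\pi_1=r_{21}r_{31}+r_{21}r_{32}+r_{23}r_{31}$, and define $\pi_2,\pi_3$ by symmetry. The three linear forms $\pi_k/p_k$ are independent, so $(\pi_1,\pi_2,\pi_3)\neq0$. This vector spans the left kernel of the system. Hence $L$ exists exactly when $p$ lies on the conic
$$Q=\sum_k y_{\sigma(k)j}\,\pi_k=0 .$$
In the same way, $L'$ gives a conic $Q'$, with $(\sigma',i)$ in place of $(\sigma,j)$. We intersect the tropical curves of $Q$ and $Q'$.

The restriction of $Q$ to $\{p_3=0\}$ is
$$(y_{\sigma(1)j}r_{21}+y_{\sigma(2)j}r_{12})(r_{31}+r_{32}),$$
whose roots have different sizes. The same holds on the other sides. So every edge of either tropical curve has weight one, and its initial form is a binomial with positive coefficients.

*The curves meet transversally.* Otherwise, up to exchanging $Q$ and $Q'$, a ratio of two terms of $Q'$ is a product of rational powers of ratios of terms of $Q$. This uses the independence of the sizes of the $y_{al}$.

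Column $i$ does not occur in $Q$, so the two terms come from the same summand of $Q'$. For some $k$, their ratio then involves both entries $y_{\sigma'(k)l}$ with $l\in\{1,2,3\}\setminus\{k\}$. But $Q$ only involves the rows $\sigma(l)$, and it does not involve $y_{\sigma(l)l}$. Hence $\sigma'(k)=\sigma(k)$, a contradiction.

Call an edge *long* if it is dual to $\{p_1^2,p_2p_3\}$, up to a permutation of the indices. A crossing has multiplicity 1, 2 or 3. Multiplicity 2 corresponds to a system $p_1^2=-\alpha p_2p_3$, $p_2=-\alpha'p_3$ with $\alpha,\alpha'>0$, and both its solutions are real. Multiplicity 3 requires two long edges. By the tropical Bézout theorem and Hensel's lemma, it only remains to exclude this last case.

*Two long edges do not cross.* We use two observations.

- On the long edge above, the ratios $p_2/p_1$ and $p_3/p_1$ are bounded in size, from both sides, by monomials in the coefficients of $p_1^2$, $p_1p_2$, $p_1p_3$ and $p_2p_3$.
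- The terms of $Q$ containing a given entry of $y$ have a common factor $p_m$. So the two dominant terms on a long edge cannot both contain that entry.

Let $w$ be the largest entry occurring in $Q$ or $Q'$. Suppose that it occurs in only one of them, say $Q$. By the first observation applied to $Q'$, the dominant terms of $Q$ at the crossing contain $w$. This contradicts the second observation.

So $w$ occurs in both. After renumbering, $w=y_{a3}$ with $a=\sigma(1)=\sigma'(2)$. Substitute $p_3/w$ for $p_3$. In both conics, the coefficient of $p_3^2$ now contains the factor $1/w$, and the leading terms of the five other coefficients are free of $w$. In particular, no long edge involves $p_3^2$.

Since $y$ is stretched row by row, the next largest entry $w'$ that occurs lies in row $a$. It is $y_{a2}$ or $y_{aj}$, which occur only in $Q$, or it is $y_{a1}$ or $y_{ai}$, which occur only in $Q'$. In each case it occurs in a term free of $p_3$. The previous argument, with $w'$ in place of $w$, gives a contradiction. ∎

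**Proposition 3.4.** *There are generic real parameters $(y,\varepsilon)$ for which $X_\varepsilon$ contains $192000$ regular real conics and $1200$ regular real paired lines. None of them lies in a plane $P_{ia}$.*

*Proof.* There are 60 injections $\sigma$, and 720 pairs of them agree at a given index. So Lemma 3.3 gives
$$10\,(4\cdot3600-3\cdot720)=122400$$
limit conics. We add two further types, both defined over $\mathbb Q(y)$. Let $i,j,k,l,m$ denote the five indices.

For the first type, take $L=\{x_i=x_j=y_a=0\}$. Let $L'$ be the line of $\{x_k=0\}$ that meets $L$, $P_{lb}$ and $P_{mc}$, where $a,b,c$ are distinct. We label as follows.

- On $L$, the zeros of $x_l$ and $x_m$ are assigned to $y_a$.
- On $L$, the zeros of the four forms $y_{a'}$ with $a'\neq a$ are shared equally between $x_i$ and $x_j$.
- On $L'$, the zeros of the two forms other than $y_a,y_b,y_c$ are assigned to $x_k$.

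This gives $10\cdot3\cdot60\cdot6=10800$ limit conics of order 1.

For the second type, take any $a$ and $b$, and put
$$L=\{x_i=x_j=y_{ak}x_k+y_{al}x_l=0\},\qquad L'=\{x_k=x_l=y_{bi}x_i+y_{bj}x_j=0\}.$$
On $L$ the forms $x_m$ and $y_a$ have the same zero. The zeros of the four other forms $y_c$ are shared equally between $x_i$ and $x_j$. We label $L'$ in the same way. This gives $5\cdot3\cdot25\cdot36=13500$ limit conics of order 2.

For these, normalize $c_{x_m}=1$ in (2). Since $y$ is positive, we have
$$c_{y_c}=y_{cm}>0,\qquad c_{x_i}c_{x_j}<0,\qquad c_{x_k}c_{x_l}<0 .$$
Hence $\gamma>0$, and each small $\varepsilon>0$ comes from two real values of $\eta$. The two conics are distinct. Indeed, four marked points, two near each line, have cross-ratio $1+\alpha\eta+O(\eta^2)$ with $\alpha\ne0$.

With Lemma 3.2, the total is $31800+122400+10800+27000=192000$. ∎

## 4. Conics coming from the planes

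We fix $X=X_\varepsilon$ as in Proposition 3.4, and consider $F+tR$ for a real quintic form $R$.

### 4.1. Weights of the nodes

The threefold $X$ has 100 nodes $\nu_{ij,ab}=\{x_i=x_j=y_a=y_b=0\}$. Each plane $P_{ia}$ contains 16 of them, which form the grid cut out by $4+4$ general lines.

A set of nodes with at most two on each grid line can be placed arbitrarily. So three nodes are collinear only along a grid line, and no smooth conic passes through six nodes.

Two of the 25 planes are *adjacent* if they share a line, and *opposite* if they share only a node. There are 100 adjacent pairs and 200 opposite pairs.

Let $\Sigma=\{g_1=g_2=0\}$ be one of the planes, or the union of two adjacent ones. Here $g_1$ is a product of forms $x_i$, and $g_2$ is a product of forms $y_a$. Write $F=g_1h_1-g_2h_2$. The four forms $g_1,g_2,h_1,h_2$ cut out transversally a set $N_\Sigma$. It consists of the 16 nodes of the plane, or of the 24 nodes off the common line.

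We define the *weight* $\delta(\nu)$ of $\nu\in N_\Sigma$ by the following equality at $\nu$:
$$R\cdot\iota_\nu(dx_1\wedge\dots\wedge dx_5)=\delta(\nu)\;dg_1\wedge dg_2\wedge dh_1\wedge dh_2 .$$
A node has the same weight in a union of two planes as in the plane containing it. The weight $\delta_{ij,ab}$ of $\nu_{ij,ab}$ in $P_{ia}$ is antisymmetric in $i,j$ and in $a,b$.

The four degrees add up to 10. So the Euler–Jacobi and Cayley–Bacharach theorems (see [EGH]) give
$$\sum_{\nu\in N_\Sigma}\delta(\nu)=0\quad\text{for every quintic }R, \tag{5}$$
and show that this is the only linear relation among the weights on $N_\Sigma$.

Put $M_{ij,ab}=(e_i-e_j)\otimes(e_a-e_b)$. The 25 relations (5) for the planes say that $\delta$ lies in the space
$$\Delta=\Big\{\delta\ :\ \sum_{i<j,\ a<b}\delta_{ij,ab}\,M_{ij,ab}=0\Big\},$$
which has dimension $100-16=84$.

Every element of $\Delta$ comes from some $R$. To see this, let $I_x$ and $I_y$ be the ideals generated by the products of four distinct $x_i$, respectively four distinct $y_a$. They are Cohen–Macaulay of codimension 2, with $h$-vector $(1,2,3,4)$, and their varieties meet transversally in the nodes. So $I_x+I_y$ is the ideal of the nodes, and its $h$-vector is the convolution
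$$(1,4,10,20,25,24,16).$$
The nodes therefore impose $100-16=84$ conditions on quintics.

### 4.2. Four families of conics

We use the following families $Z\subset\mathcal H$, each with a master function $W$. We write $\lambda,\lambda'$ for equations of lines $L\subset P$ and $L'\subset P'$.

1. The conics $\{f=0\}$ of a plane $\Sigma$ that avoid $N_\Sigma$. Here $W=\sum_{N_\Sigma}\delta(\nu)\log f(\nu)$.

2. The plane sections $\{f=0\}$ of a union $\Sigma$ of two adjacent planes that avoid $N_\Sigma$. Here $W$ is given by the same formula.

3. The conics $L\cup L'$, where $L'$ is one of the 1200 lines, $P$ is one of the five planes that it meets, and $L\subset P$ passes through $p=L'\cap P$ and through no node. Here $W=\sum_{N_P}\delta(\nu)\log\lambda(\nu)$.

4. The conics $L\cup L'$, where $P$ and $P'$ are opposite, and both lines pass through the node $p=P\cap P'$ and through no other node. The Hessian of $F$ at $p$, evaluated on the directions of the two lines, defines a bilinear form $\kappa(\lambda,\lambda')$. We require $\kappa\ne0$, and put
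$$W=\sum_{N_P\setminus p}\delta(\nu)\log\lambda(\nu)+\sum_{N_{P'}\setminus p}\delta(\nu)\log\lambda'(\nu)+\delta(p)\log\kappa(\lambda,\lambda').$$

In the last formula, $p$ has the same weight in both planes. By (5), $dW$ is a well-defined form on $Z$ in each case.

**Lemma 4.1.** *A non-degenerate real critical point of $W$ deforms, for small real $t\ne0$, to a regular real conic of $\{F+tR=0\}$.*

*Proof.* We show that $\ker ds_F=TZ$, and that $R\mapsto dW$ induces an isomorphism from $\operatorname{coker}ds_F$ to $T^*Z$. The lemma then follows from the implicit function theorem: one solves $s_F+ts_R=0$ in the directions normal to $Z$, and divides the remaining equations by $t$.

*Families 1 and 2.* The conic $C$ is the complete intersection of $g_1,g_2,f$. If these equations vary by $\xi_1,\xi_2,\dot f$, then $ds_F$ is, up to sign, $\xi_1h_1-\xi_2h_2$. The pair $h_1,h_2$ is a regular sequence in the coordinate ring of $C$, and $\deg g_1+\deg g_2<5$. So the kernel is $\{\xi_1=\xi_2=0\}=TZ$.

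We have $dW(\dot f)=\sum\delta(\nu)\dot f(\nu)/f(\nu)$. This vanishes if $R\in(g_1,g_2,h_1,h_2)$. It also vanishes if $R=fG$, by (5) applied to $\dot fG$. So $R\mapsto dW$ factors through the cokernel. It is onto, because (5) is the only relation and $\dot f/f$ is not constant on $N_\Sigma$ for a non-zero tangent vector.

*Families 3 and 4.* Write $F=g_1h_1-g_2h_2$ for the plane $P$. A first order deformation of $L\cup L'$ restricts on $L$ to a normal vector field with at most a simple pole at $p$. The polar part points along $L'$, and it vanishes exactly when the node of the conic is not smoothed [GHS, §2].

Let $s$ be a linear form on $P$ that vanishes at $p$ and is independent of $\lambda$. In family 4, we choose it with $\kappa(s,\lambda')=0$. Let $(\alpha_1,\alpha_2)\ne0$ be the values of $(g_1,g_2)$ on the direction of $L'$. The components of the vector field normal to $P$ are then
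$$\xi_k=(\text{linear form})+\alpha_k\,q/s,\qquad \deg q=2 .$$

The quartics $h_1,h_2$ have at most one common linear factor on $L$. So the equation $\xi_1h_1=\xi_2h_2$ forces $\xi_1=\xi_2=0$. Thus, for an element of $\ker ds_F$, the line $L$ stays in $P$ and continues to meet $L'$. In family 3, the line $L'$ is regular and does not move. In family 4, it stays in $P'$ by symmetry. In both cases $\ker ds_F=TZ$.

The derivative of $W$ in the direction $\dot\lambda=s$ is
$$D(R)=\sum_{\nu\in N_P\setminus p}\delta(\nu)\,s(\nu)/\lambda(\nu).$$
By (5), it vanishes on the ideal $(g_1,g_2,\lambda,h_1,h_2)$. It remains to evaluate it on the polar term.

On $P$, the form $\alpha_1h_1-\alpha_2h_2$ is the derivative of $F$ in the direction of $L'$. It vanishes at $p$, so it equals $sG_1+\lambda G_2$ for some cubics $G_1,G_2$. In family 4, our choice of $s$ gives $G_2(p)=0$. The polar term contributes $qG_1$ to $ds_F$ on $L$. At the nodes we have $qG_1s/\lambda=-qG_2$, so $D(qG_1)=0$ by (5) applied to $qG_2$. Hence $D$ vanishes on the image of $ds_F$.

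Finally, $D\ne0$ because $s/\lambda$ is not constant on the nodes. In family 4 this remains true among quintics vanishing on $P'$. So $D$ and its analogue for $L'$ are independent. ∎

### 4.3. Choice of the weights

**Lemma 4.2.** *There is an element $\delta\in\Delta\otimes K$ with the following properties.*

*(a) In each plane, exactly two nodes have a weight of maximal size. These two "leading" nodes do not lie on a common grid line. After omitting one of them, the other 15 weights can be ordered to form a scale.*

*(b) For 70 adjacent pairs, the leading weights of the two planes have different sizes.*

*(c) For each of the other 30 pairs, the two planes share a leading node. Among the seven forms that do not vanish on the common line, exactly one vanishes at both remaining leading nodes.*

*Proof.* We take $\delta=\sum_kw_kv_k$, where $(w_k)$ is a scale and the $v_k$ are real vectors in $\Delta$. A node is *born* at the first step $k$ at which $v_k$ is non-zero on it, and its weight then has the size of $w_k$.

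View the planes as the cells of a $5\times5$ array, and the nodes as rectangles. Let $S$ be the set of corners of the rectangles born so far. We maintain the following property: their matrices $M$ span all matrices supported on $S$ with zero row and column sums. To define $v_k$, it is then enough to give a combination of new matrices that is supported on $S$, since it can be cancelled using older nodes.

- *Step 1.* Give $\nu_{ij,ab}$ the sign of the permutation $(i,j,a,b)$ whenever $\{i,j,a,b\}=\{1,2,3,4\}$. Each of the twelve off-diagonal cells of the $4\times4$ array is a corner of two of these six rectangles, with opposite signs. This is the only relation among the six matrices, so they span the required space of dimension 5.
- *Step 2.* Use $M_{53,12}+M_{51,23}+M_{52,31}$. This adds the cells $(5,1)$, $(5,2)$ and $(5,3)$.
- *Step 3.* Use the transpose of the combination in Step 2.
- *Steps 4 to 10.* Add the seven remaining cells $(i,a)$ one at a time, using $M_{ij,ab}-M_{ib,aj}$ with distinct $j,b\in\{1,2,3\}\setminus\{i,a\}$.
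- *Last steps.* Add the remaining 74 nodes one at a time.

At every step, each old cell receives at most one new node. Each new cell receives two, whose opposite corners lie in different rows and different columns. This proves (a).

Adjacent cells appear simultaneously only in Steps 1, 2 and 3, which give $24+3+3$ pairs. Up to transposition, such a pair is $P_{ia},P_{ib}$. Its common leading node is $\nu_{ic,ab}$, and the other two are $\nu_{ib,ac}$ and $\nu_{ia,bc}$. The form in (c) is then $y_c$. ∎

### 4.4. Counting real critical points

**Proposition 4.3.** *There is a real quintic form $R$ such that, for small $t\ne0$, the threefold $\{F+tR=0\}$ contains $211710$ regular real conics besides the deformations of those in Proposition 3.4.*

*Proof.* By Lemma 4.1 and the Tarski–Seidenberg principle, it suffices to find this many non-degenerate critical points over $K$ for the weights of Lemma 4.2.

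**Family 1.** We apply Lemma 2.2 to the 16 forms $f\mapsto f(\nu)$ on the 6-dimensional space of quadratic forms. For points in general position, we would have $\beta=\binom{14}5=2002$. The sets of nodes whose rank is less than $\min(|S|,6)$ are listed below. In each case the rank drops by one.

| $\lvert S\rvert$ | description | number |
|---|---|---|
| 4 | a grid line | $8$ |
| 5 | a grid line and a node | $96$ |
| 6 | a grid line and two nodes, or two collinear triples | $528+208$ |
| 7 | contained in two grid lines | $112$ |
| 8 | two grid lines without a common node | $12$ |

Hence $\beta=2002-(8-96+736-112+12)=1454$. The 25 planes give **36350** conics.

**Family 3.** The point $p$ lies on no line joining two nodes of $P$. Indeed, fix $L'$ in $P^9$ and choose a general $P^4$ containing it. Then $P$ is a general plane through $p$ in a coordinate $P^7$, and no coordinate of that $P^7$ vanishes at $p$.

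So $dW$ has 16 distinct poles on $P^1$. Lemma 2.1 gives a zero near each of the 14 non-leading poles. We obtain $1200\cdot5\cdot14=$ **84000** conics.

**Family 4.** In $P$, eleven lines join $p$ to other nodes. At least nine of them contain no leading node other than possibly $p$. For each of these, the coefficient of the corresponding logarithm is non-zero and infinitesimal relative to the leading weights. The same holds in $P'$.

If $P=P_{ia}$ and $P'=P_{jb}$, then on directions $v,v'$ we have
$$\kappa=\alpha\,x_j(v)\,x_i(v')-\varepsilon\alpha'\,y_b(v)\,y_a(v'),$$
where $\alpha,\alpha'\ne0$ do not depend on $\varepsilon$. Since $\varepsilon$ is generic, $\kappa$ vanishes on only two of the $11\times11$ pairs of lines, and both are pairs of grid lines.

We apply Lemma 2.1 at the remaining pairs of non-leading lines, of which there are at least $81-2=79$. The derivative in $\lambda$ involves only weights of $P$, and its two leading poles are distinct by Lemma 4.2(a). The same is true for $\lambda'$. We obtain $200\cdot79=$ **15800** conics.

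**Family 2.** Let $P$ and $P'$ meet along the line $E$. In each plane, the twelve nodes off $E$ lie on four *short* grid lines with three nodes each, and on three *long* grid lines with four nodes each. They also span 36 further lines, which we call *diagonals*.

Two grid lines, one in each plane, meet exactly when they are cut out by the same form. We then say that they *correspond*. A diagonal of one plane meets none of these 43 lines of the other. Indeed, if we rotate the first plane about $E$, the point where the diagonal meets $E$ moves.

On each of the 43 lines of a plane, pair a node of largest weight $\nu_1$ with each other node $\nu_2$, and call $(\nu_1,\nu_2)$ a *couple*. A diagonal, a short line and a long line carry 1, 2 and 3 couples respectively.

Complete a couple by a node $\nu_3$ of the other plane, not on the corresponding grid line. The plane $\Lambda$ spanned by the three nodes meets $N_\Sigma$ only in $\nu_3$ and in the nodes of the line $\nu_1\nu_2$. Normalize $f$ to equal $1$ at a point of $E\setminus\Lambda$, and apply Lemma 2.1 with $z_j=f(\nu_j)$. The other nodes of the line $\nu_1\nu_2$ are covered by the second part of that lemma.

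When the leading part of $W$ is $c\log(f(\mu)/f(\mu'))$, its derivative in $z_j$ is non-zero unless $\mu$, $\mu'$ and the two other nodes $\nu_k$ are coplanar.

*Case (b).* Suppose that the leading weights of $P$ are the larger ones. Its leading nodes $\mu,\mu'$ then lie off $E$ and span a diagonal. We use two kinds of triples.

First take any couple in $P'$ and a non-leading $\nu_3\in P$. No coplanarity occurs. Each of the ten choices of $\nu_3$ is compatible with all 36 diagonals, with three short lines and with two long lines. This gives $10\,(36+6+6)=480$ points.

Next take a couple in $P$ whose line avoids $\mu$ and $\mu'$, and a non-leading $\nu_3\in P'$. The derivatives in $z_1$ and $z_2$ are governed by $\mu,\mu'$ as before. The derivative in $z_3$ involves only the nodes of $P'$. Its leading part comes either from a single node, or from two nodes whose diagonal misses the line $\nu_1\nu_2$. In both cases it is non-zero. The available lines in $P$ are 25 diagonals, two short lines and one long line. They give at least $25\cdot10+4\cdot7+3\cdot6=296$ points.

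*Case (c).* Now $\mu\in P$ and $\mu'\in P'$ are the two leading nodes off $E$. They lie on corresponding long lines $G$ and $G'$, and on short lines that do not correspond.

Take a couple in $P$ whose line avoids $\mu$, and a node $\nu_3\ne\mu'$. A coplanarity occurs only if $\nu_3\in G'$ and the couple meets $G$.

- With $\nu_3\notin G'$, there are $30\cdot8+6\cdot6+6\cdot4=300$ choices.
- With $\nu_3\in G'$, there are $12+6$ couples avoiding $G$ and three choices of $\nu_3$, hence 54 choices.

Exchanging the two planes doubles the count to 708.

Family 2 therefore gives $70\,(480+296)+30\cdot708=$ **75560** conics.

The planes containing the components of each conic found above determine its family, so all these conics are distinct. None of them is isolated on $X$, so they differ from those of Proposition 3.4. The total is
$$36350+84000+15800+75560=211710. \qquad ∎$$

Adding the 192000 conics of Proposition 3.4 gives 403710, which proves Theorem 1.1.

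*Remark.* The argument for family 1 also applies to lines in the 25 planes, where $\beta=\binom{14}2-8\cdot3=67$. Since $1200+25\cdot67=2875$, the quintics of Theorem 1.1 can be chosen with all their lines real. This agrees with the result certified numerically in [Br].

*Remark.* We have not used the smooth limit conics in which no label is repeated among the four non-vanishing forms $x_k$. Nor have we found all the critical points in families 2 and 4. Any improvement of Theorem 1.1 within this degeneration should start with these.

## References

[A+] D. Agostini, T. Brysiewicz, C. Fevola, L. Kühne, B. Sturmfels, S. Telen, *Likelihood degenerations*, Adv. Math. 414 (2023).

[AEP] F. Ardila-Mantilla, C. Eur, R. Penaguiao, *The tropical critical points of an affine matroid*, SIAM J. Discrete Math. 38 (2024).

[Br] T. Brazelton, *Lines on real quintic threefolds*, arXiv:2612.35222.

[BP] E. Brugallé, N. Puignau, *Enumeration of real conics and maximal configurations*, arXiv:1102.1834.

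[CK] H. Clemens, H. Kley, *Counting curves which move with threefolds*, J. Algebraic Geom. 9 (2000).

[Cr] H. Crapo, *A higher invariant for matroids*, J. Combin. Theory 2 (1967).

[EGH] D. Eisenbud, M. Green, J. Harris, *Cayley–Bacharach theorems and conjectures*, Bull. Amer. Math. Soc. 33 (1996).

[FK] S. Finashin, V. Kharlamov, *Abundance of real lines on real projective hypersurfaces*, Int. Math. Res. Not. (2013).

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).

[Ka1] S. Katz, *Degenerations of quintic threefolds and their lines*, Duke Math. J. 50 (1983).

[Ka2] S. Katz, *On the finiteness of rational curves on quintic threefolds*, Compositio Math. 60 (1986).

[OT] C. Okonek, A. Teleman, *Intrinsic signs and lower bounds in real algebraic geometry*, J. Reine Angew. Math. 688 (2014).

[RTV] F. Ronga, A. Tognoli, T. Vust, *The number of conics tangent to five given conics: the real case*, Rev. Mat. Univ. Complut. Madrid 10 (1997).

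[So] F. Sottile, *Enumerative real algebraic geometry*, arXiv:math/0107179.

[St] B. Sturmfels, *Viro's theorem for complete intersections*, Ann. Scuola Norm. Sup. Pisa 21 (1994).

[Va] A. Varchenko, *Critical points of the product of powers of linear functions and families of bases of singular vectors*, Compositio Math. 97 (1995).
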